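\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[On Newton's Method for Systems with Only Real Roots]{On the Global Dynamics of Newton's Method for Systems with Only Real Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Newton's method for real polynomial systems all of whose roots are real. In one variable the method then converges from almost every starting point, by a theorem of Barna, and De Leo conjectured that the same holds in the plane. We disprove this conjecture: the system $u^2=1+av$, $v^2=1+bu$ has attracting cycles for open sets of arbitrarily small parameters. We also prove that the conjectured convergence does hold for every pair of quadratic equations whose four roots are not in convex position. The first proof rests on a scaling limit for backward orbits, which is established in the appendix, and the second on an explicit subinvariant density.
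\end{abstract}

\maketitle

\section{Introduction}

The study of Newton's method as a global dynamical system goes back to Schr\"oder and Cayley. Given a polynomial map $f:\R^k\to\R^k$ and an approximate root $x$, the method replaces $f$ by its linearization at $x$ and takes the root of the latter,
\[
N(x)=x-Df(x)^{-1}f(x),
\]
as the next approximation. The orbit $x,N(x),N^2(x),\dots$ converges rapidly once it comes close to a simple root. The basic global question is whether this happens for Lebesgue almost every $x$.

In general it does not. Already for the cubic $x^3-2x+2$ the points $0$ and $1$ form an attracting cycle, so that an open set of starting points fails; see \cite{CGS} for the complex cubic family. There is, however, a classical positive result. Barna \cite{Ba} proved that if all roots of a polynomial in one variable are real and simple, then the real starting points which fail form a set of measure zero. His theorem was revisited and extended in \cite{HM}, \cite{SU} and \cite{Wo}.

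Much less is known for systems. Real examples in the plane were explored by Peitgen, Pr\"ufer and Schmitt \cite{PPS}. Hubbard and Papadopol \cite{HP} investigated two quadratic equations in $\C^2$, and Roeder \cite{Ro} studied the topology of the basins when the four roots lie on two parallel lines. On the basis of numerical experiments, De Leo \cite{DL1} conjectured that Barna's theorem extends to the plane: \emph{if a polynomial map of $\R^2$ has as many distinct real roots as its degree allows, then the basins of the roots have full Lebesgue measure} (see \cite[Conjecture 2(3)]{DL2}). In \cite{DL2} he deduced this from Barna's theorem for generic systems in which one equation is linear. He also gave numerical support in the first genuinely two-dimensional case, that of two quadratic equations. To our knowledge the conjecture has remained open even in this case.

Here we show that the conjecture is false. Couple the equations $u^2=1$ and $v^2=1$, for which the method converges whenever $uv\ne0$, by arbitrarily small linear terms. All four roots stay real, but attracting cycles appear for suitable open sets of coupling constants (Theorem \ref{thm:cycles}). It follows that the conjecture fails for every pair of degrees $d_1,d_2\ge2$, that it is not rescued by a genericity assumption, and that its analogue fails in all higher dimensions (Corollary \ref{cor:degrees}).

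In the quadratic counterexamples the four roots form a convex quadrilateral, and this is no accident. If one root lies inside the triangle spanned by the other three, we prove that almost every starting point does converge (Theorem \ref{thm:ae}). Thus, of the two classes of real quadratic systems distinguished in \cite{DL2}, one obeys Barna's theorem without exception and the other does not. We do not determine exactly which convex configurations fail, and we do not treat De Leo's further conjectures on the topology of the Julia set and on backward orbits.

We proceed as follows. Section \ref{sec:prelim} fixes the terminology and collects elementary facts about two quadratic equations. The attracting cycles are constructed in Section \ref{sec:main}. Section \ref{sec:ae} deals with the non-convex configurations and is independent of Section \ref{sec:main}. The appendix contains the limit theorem for backward orbits on which the construction of the cycles depends.

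\section{Preliminaries and known results}\label{sec:prelim}

Let $f=(f_1,\dots,f_k):\R^k\to\R^k$ be a polynomial map and put $J=\det Df$. The Newton map $N=N_f$ is defined on the open set $\{J\neq0\}$, where $x'=N(x)$ is the unique solution of
\begin{equation}\label{newton}
f(x)+Df(x)(x'-x)=0 .
\end{equation}

\begin{defn}
The map $f$ is \emph{real-rooted of type} $(d_1,\dots,d_k)$ if $\deg f_i=d_i$ for all $i$ and $f$ has $d_1\cdots d_k$ distinct simple real roots, the largest number permitted by B\'ezout's theorem.
\end{defn}

We write $\Omega$ for the set of points whose orbit is defined for all times and converges to a root. Simple roots are attracting fixed points of $N$. Hence, for real-rooted $f$, the set $\Omega$ is open, and an orbit which has a root as a limit point converges to that root.

An \emph{attracting cycle} is a periodic orbit in $\{J\ne0\}$, of period $p\ge2$, at whose points $DN^p$ has spectral radius less than $1$. It attracts a non-empty open set disjoint from $\Omega$. By the implicit function theorem, attracting cycles and real-rootedness both persist under small changes of the coefficients of $f$.

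The following consequence of the chain rule allows us to change coordinates freely.

\begin{pro}\cite[Lemma 1.1.1]{HP}\label{pro:affine}
If $A$ is an invertible affine map and $M$ an invertible linear map of $\R^k$, then $N_{M\circ f\circ A}=A^{-1}\circ N_f\circ A$.
\end{pro}

\medskip
{\it Two Quadratic Equations}
\medskip

Let $f$ be real-rooted of type $(2,2)$, with roots $c_1,\dots,c_4$, and let $Q$ be its homogeneous quadratic part. By Taylor's formula, \eqref{newton} is equivalent to
\begin{equation}\label{taylor}
f(x')=Q(x-x').
\end{equation}
No three roots are collinear, since otherwise $f$ would vanish on a line through them. Therefore the polynomials of degree at most $2$ which vanish at all four roots form a two-dimensional space, the \emph{pencil} $\mathcal P$. It is spanned by $f_1$ and $f_2$. By Proposition \ref{pro:affine}, every basis of $\mathcal P$ gives the same Newton map.

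The six lines joining two roots are called \emph{root lines}. The line through $c_1,c_2$ is \emph{opposite} to the line through $c_3,c_4$, and likewise for the other two pairings. A point where two opposite lines meet is a \emph{diagonal point}. It is not a root and lies on no third root line. On each root line we use an affine parameter $t$ for which the two roots are $t=\pm1$, and we call the points with $|t|\ge1$ \emph{outer} points of that line.

The invariance of the root lines is known \cite[Proposition 1.5.3]{HP}. We need it in the following form.

\begin{pro}\label{pro:lines}
Let $L$ be a root line and $L'$ the opposite one.
\begin{enumerate}
\item The zeros of $J$ on $L$ are the midpoint $t=0$ and the point $L\cap L'$, if it exists.
\item If $x\in L\setminus L'$ and $x'\in\R^2$ satisfy \eqref{newton}, then $x$ has parameter $t\neq0$, and $x'$ is the outer point of $L$ with parameter $t'=(t^2+1)/(2t)$.
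\item If $x$ is an outer point of $L$ and the closed segment from $x$ to the nearer root on $L$ does not meet $L'$, then $x\in\Omega$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $\ell,\ell'$ be affine functions defining $L,L'$, and complete $\ell\ell'$ to a basis $(\ell\ell',q)$ of $\mathcal P$. Since $q$ cannot vanish identically on $L$, we may assume $q=t^2-1$ on $L$. Along $L$ we have $d(\ell\ell')=\ell'\,d\ell$, so there $J$ is a non-zero multiple of $t\,\ell'$. This gives (1).

For $x\in L\setminus L'$ the first component of \eqref{newton} reads $\ell'(x)\ell(x')=0$, so $x'\in L$. The second then reads $t^2-1+2t(t'-t)=0$, which gives (2). Finally, (3) holds because $t'$ lies between $t$ and the nearer root when $|t|\ge 1$, and the iterates converge to that root.
\end{proof}

\section{Main Result}\label{sec:main}

In this section we consider the system
\begin{equation}\label{system}
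f_1(u,v)=u^2-1-av,\qquad f_2(u,v)=v^2-1-bu,
\end{equation}
whose Jacobian is $J=4uv-ab$. For $a=0$ and $|b|<1$ it is real-rooted, with roots $(1,\pm\sqrt{1+b})$ and $(-1,\pm\sqrt{1-b})$. Hence it is real-rooted for all nearby parameters as well.

\begin{thm}\label{thm:cycles}
There are numbers $b_m\in(0,1)$, $m\geq3$, with $b_m\to0$ and with the following property. For each $m$ and all sufficiently large $n$ there are parameters $(a_{m,n},b_{m,n})$, tending to $(0,b_m)$ as $n\to\infty$, for which \eqref{system} is real-rooted and $N$ has a cycle of period $n+m+2$ on which $DN^{n+m+2}$ is nilpotent.

In particular, every neighbourhood of $(0,0)$ contains a non-empty open set of parameters $(a,b)$ for which \eqref{system} is real-rooted and $N$ has an attracting cycle.
\end{thm}

By \eqref{taylor}, we have $N(u,v)=(u',v')$ if and only if $J(u,v)\ne0$ and
\begin{equation}\label{relation}
f_1(u',v')=(u-u')^2,\qquad f_2(u',v')=(v-v')^2 .
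\end{equation}
On the set $\{f_1>0,\ f_2>0\}$ we therefore define four maps
\[
B_{\pm\pm}(u,v)=\Big(u\pm\sqrt{f_1(u,v)},\ v\pm\sqrt{f_2(u,v)}\Big),
\]
the two signs being independent. Each of them satisfies $N(B(x))=x$ whenever $J(B(x))\neq0$.

The plan is as follows. The map $N$ folds a certain curve onto the parabola $f_2=0$, and along this curve its derivative annihilates the vertical direction. We start at a point of the fold and follow a backward orbit, which first escapes to a distance of order $1/a$ and then returns to the parabola. Two equations close this orbit up. A third makes the return map carry the tangent of the parabola to the vertical direction, and then the derivative along the cycle is nilpotent. That a tangency combined with contraction of area produces sinks is an idea familiar from Newhouse's work \cite{Ne}. Proposition \ref{pro:limit} shows that our three equations have an explicit limit as $a\to0$, and Proposition \ref{pro:Y} provides a non-degenerate solution of the limit equations.

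Define functions of a real variable $\zeta$ by
\begin{equation}\label{Ydef}
Y_1=-\zeta,\qquad S_j=\sqrt{Y_j^2+2^j(1+\zeta^2)-1},\qquad Y_{j+1}=Y_j+S_j .
\end{equation}

\begin{pro}\label{pro:Y}
For $j\ge2$ the function $Y_j$ is positive. For $m\ge3$ there is $\zeta_m\in(0,1)$ with $Y_m'(\zeta_m)=0$ and $Y_m''(\zeta_m)>0$, and
\[
r_m:=Y_m(\zeta_m)>\sqrt{2^{m-1}-1}>1 .
\]
\end{pro}

\begin{proof}
We show by induction on $j\ge2$ that
\[
Y_j>0,\qquad Y_j''>0,\qquad Y_j'(0)<0<Y_j'(1).
\]
For $Y_2=\sqrt{1+3\zeta^2}-\zeta$ this is checked directly. Suppose it holds for $Y_j$. The function $S_j$ is the Euclidean norm of $(Y_j,2^{j/2}\zeta,\sqrt{2^j-1})$, so it is positive and convex. Its derivative $(Y_jY_j'+2^j\zeta)/S_j$ is negative at $0$ and positive at $1$. Hence $Y_{j+1}=Y_j+S_j$ has the same properties. This yields $\zeta_m$, and the last claim follows from $Y_m>S_{m-1}$.
\end{proof}

From now on $m\geq 3$ is fixed, and we put
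\[
r=r_m,\qquad b_m=1/r,\qquad x_*=\big(-r-\sqrt{r^2-1},\,0\big).
\]
It will be convenient to admit complex points and parameters. Square roots then denote the holomorphic continuations of the positive ones. By Proposition \ref{pro:appendix}, the limit
\[
(U,V)(x,a,b)=\lim_{i\to\infty}2^{-i}B_{--}^{\,i}(x)
\]
exists uniformly on a complex neighbourhood of $(x_*,0,b_m)$. At that point $U<0$, $V<0$ and $\partial_vV>0$, where $\partial_v$ is the derivative with respect to the second coordinate of $x$. Set
\[
\lambda_*=-\frac{1+\zeta_m^2}{2V(x_*,0,b_m)}>0,\qquad
\zeta(x,\lambda,b)=\sqrt{-1-2\lambda V(x,0,b)} .
\]
At the point $(x_*,\lambda_*,b_m)$ we then have
\begin{equation}\label{zeta}
\zeta=\zeta_m,\qquad \partial_\lambda\zeta\ne0,\qquad \partial_v\zeta\neq0 .
\end{equation}

For $(x,\lambda,b)$ near $(x_*,\lambda_*,b_m)$ and $a=\lambda2^{-n}$, consider the points
\begin{equation}\label{orbit}
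\begin{aligned}
x_i&=B_{--}^{\,i}(x)\quad(0\le i\le n),\\
p_1&=B_{+-}(x_n),\qquad p_2=B_{+-}(p_1),\\
p_{j+1}&=B_{--}(p_j)\quad(2\le j\le m-1),\\
p_{m+1}&=B_{-+}(p_m).
\end{aligned}
\end{equation}
We write $x_i=(u_i,v_i)$, $p_j=(\alpha_j,\beta_j)$ and $\Psi_n(x,\lambda,b)=p_{m+1}$.

\begin{pro}\label{pro:limit}
There is a complex neighbourhood of $(x_*,\lambda_*,b_m)$ on which, for all large $n$, the points \eqref{orbit} are well defined and holomorphic, and real for real arguments. Uniformly on this neighbourhood, as $n\to\infty$,
\begin{align}
\frac{\alpha_1}{a}&\to\frac{1-\zeta^2}{4\lambda U(x,0,b)},\label{l1}\\
\alpha_{j+1}&\to-Y_j(\zeta),\qquad a\beta_j\to-2^{j-1}(1+\zeta^2)\qquad(1\le j\le m),\label{l2}\\
\frac{\beta_{m+1}}{a}&\to-\frac{1-bY_{m-1}(\zeta)}{2^m(1+\zeta^2)},\label{l3}
\end{align}
where $\zeta=\zeta(x,\lambda,b)$.
\end{pro}

\begin{proof}
All limits below are uniform on a sufficiently small neighbourhood. Since $ax_n=\lambda2^{-n}x_n$, we have
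\[
au_n\to\lambda U(x,0,b),\qquad av_n\to\lambda V(x,0,b)=-\tfrac12(1+\zeta^2).
\]
If $w=av$ is close to a negative constant and $a^2u$ is small, then
\begin{equation}\label{double}
a\big(v-\sqrt{f_2(u,v)}\big)=w\Big(1+\sqrt{1-a^2(1+bu)/w^2}\Big).
\end{equation}
So a step with a minus sign in the second coordinate asymptotically doubles $av$. In particular $a\beta_1\to-(1+\zeta^2)$. In the same way $a\big(u_n-\sqrt{f_1(x_n)}\big)\to2\lambda U(x,0,b)$, and \eqref{l1} follows from
\[
\alpha_1=u_n+\sqrt{f_1(x_n)}=\frac{1+av_n}{u_n-\sqrt{f_1(x_n)}} .
\]

Now $f_1(p_1)=\alpha_1^2-1-a\beta_1\to\zeta^2$. Hence $\alpha_2\to\zeta=-Y_1$, and \eqref{double} gives $a\beta_2\to-2(1+\zeta^2)$. Suppose that $1\le j\le m-1$ and that $\alpha_{j+1}\to-Y_j$ and $a\beta_{j+1}\to-2^j(1+\zeta^2)$. Then $f_1(p_{j+1})\to S_j^2$ by \eqref{Ydef}, so
\[
\alpha_{j+2}\to-Y_j-S_j=-Y_{j+1}.
\]
If $j\le m-2$, then \eqref{double} also gives $a\beta_{j+2}\to-2^{j+1}(1+\zeta^2)$. This proves \eqref{l2}. Finally, \eqref{l3} follows from \eqref{double} and
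\[
\beta_{m+1}=\beta_m+\sqrt{f_2(p_m)}=\frac{1+b\alpha_m}{\beta_m-\sqrt{f_2(p_m)}} .
\]
In these $m+1$ steps every radicand, multiplied by $a^2$ where it is unbounded, stays close to a positive constant. The square roots are therefore holomorphic, and they are positive for real arguments.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
We have $b_m\to0$ by Proposition \ref{pro:Y}. Parametrize the parabola $f_2=0$ by
\[
\gamma(s)=\Big(\frac{s^2-1}{b},\,s\Big),
\]
and put
\[
x_0(s,a,b)=\gamma(s)-\Big(\sqrt{f_1(\gamma(s))},\,0\Big).
\]
This map is holomorphic near $(0,0,b_m)$, where it takes the value $x_*$. The pair $(x_0,\gamma(s))$ satisfies \eqref{relation}.

\smallskip
\emph{Step 1: solving three equations.} For $(s,\lambda,b)$ near $(0,\lambda_*,b_m)$ define
\[
G_n(s,\lambda,b)=\big(\beta_{m+1}-s,\ \ f_2\circ\Psi_n,\ \ \partial_v(f_2\circ\Psi_n)\big),
\]
where the right-hand side is evaluated at $x=x_0(s,\lambda2^{-n},b)$. By Proposition \ref{pro:limit} we have $\beta_{m+1}\to0$ and $f_2\circ\Psi_n\to bY_m(\zeta)-1$. Uniform convergence of holomorphic functions implies locally uniform convergence of all their derivatives. Hence $G_n$ converges in $C^1$, on a real neighbourhood of $(0,\lambda_*,b_m)$, to
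\[
G(s,\lambda,b)=\big(-s,\ \ bY_m(\zeta)-1,\ \ bY_m'(\zeta)\,\partial_v\zeta\big),
\]
with $\zeta$ and $\partial_v\zeta$ evaluated at $(x_0(s,0,b),\lambda,b)$.

The map $G$ vanishes at $(0,\lambda_*,b_m)$. Since $Y_m'(\zeta_m)=0$, the differentials of its components at this point are
\[
-ds,\qquad r\,db,\qquad b_mY_m''(\zeta_m)\,\partial_v\zeta\;d\zeta .
\]
They are linearly independent by \eqref{zeta} and Proposition \ref{pro:Y}. A non-degenerate zero persists under $C^1$-small perturbations. So for all large $n$ the map $G_n$ has a real zero $(s,\lambda,b)$, and these zeros tend to $(0,\lambda_*,b_m)$. Fix them, and let $(a_{m,n},b_{m,n})=(\lambda2^{-n},b)$. For large $n$ the system is then real-rooted. The first two equations say that
\[
p_{m+1}=\gamma(s).
\]

\smallskip
\emph{Step 2: the orbit avoids $\{J=0\}$.} Throughout this step $n$ is large, and $Y_j,S_j$ are evaluated at $\zeta_m$. By \eqref{l1} and \eqref{l2}, the product $\alpha_1\beta_1$ has a non-zero limit, because $\zeta_m\ne1$. Thus $J(p_1)\ne0$. For $2\le j\le m$ we have $\alpha_j\to-Y_{j-1}\neq0$ and $\beta_j\to-\infty$, so $J(p_j)\neq0$.

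Since $1-b_mY_{m-1}=S_{m-1}/Y_m$, the limit in \eqref{l3} is negative. Therefore $s=\beta_{m+1}<0$, and
\[
\frac{J(p_{m+1})}{a}\to\frac{4S_{m-1}}{2^m(1+\zeta_m^2)}-\frac1{Y_m}.
\]
This limit is positive, because
\[
Y_mS_{m-1}>S_{m-1}^2>2^{m-1}(1+\zeta_m^2)-1>2^{m-2}(1+\zeta_m^2).
\]
So $J(p_{m+1})>0$, and both coordinates of $p_{m+1}$ are negative. Neither coordinate increases along the sequence $p_{m+1},x_0,x_1,\dots,x_n$. Hence $J(x_i)>0$ for all $i$.

It follows that $N$ maps
\[
x_0\mapsto p_{m+1}\mapsto p_m\mapsto\dots\mapsto p_1\mapsto x_n\mapsto\dots\mapsto x_1\mapsto x_0 .
\]
The second coordinates of $x_0,\dots,x_n,p_1,\dots,p_m$ decrease strictly, while $p_{m+1}$ differs from $x_0$ in the first coordinate only. So this is a cycle of period $n+m+2$.

\smallskip
\emph{Step 3: the derivative along the cycle.} Differentiating \eqref{newton} gives
\[
Df(x)\,DN(x)=2\operatorname{diag}(u-u',\,v-v').
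\]
At $x_0$ we have $u\ne u'$ and $v=v'$. Thus $DN(x_0)$ has rank one, and its kernel is spanned by $e=(0,1)$. By \eqref{relation}, the function $f_2\circ N=(v-v')^2$ has zero differential at $x_0$. Hence the range of $DN(x_0)$ is the line $T=\ker df_2(p_{m+1})$.

Put $\Phi=N^{n+m+1}$, and regard $\Psi_n$ as a function of $x$ alone. Near $x_0$ we have $\Phi\circ\Psi_n=\mathrm{id}$, so $D\Phi(p_{m+1})$ is the inverse of $D\Psi_n(x_0)$. The third equation of Step 1 says that $D\Psi_n(x_0)e\in T$. Consequently $D\Phi(p_{m+1})T=\R e$. The matrix
\[
DN^{n+m+2}(x_0)=D\Phi(p_{m+1})\,DN(x_0)
\]
thus has range $\R e$ and annihilates $e$, so its square is zero. The derivatives at the other points of the cycle have the same eigenvalues. In particular the cycle is attracting, and the last assertion of the theorem follows by persistence.
\end{proof}

\begin{cor}\label{cor:degrees}
Let $k\ge2$, $d_1,d_2\ge2$ and $d_3,\dots,d_k\ge1$. In the space of coefficients there is a non-empty open set of real-rooted maps of type $(d_1,\dots,d_k)$ whose Newton map has an attracting cycle.
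\end{cor}

\begin{proof}
By persistence it suffices to find one example. Take a system from Theorem \ref{thm:cycles}. Replace it by the basis $(\ell_1\ell_2,\ell_3\ell_4)$ of its pencil given by two pairs of opposite root lines; this does not change $N$. Multiply the two components by $d_1-2$ and $d_2-2$ affine functions, respectively, all of them generic and close to the constant $1$. Each line of the first product then meets each line of the second in one point, which lies on no further line. So the new map is real-rooted of type $(d_1,d_2)$. Its Newton map is $C^1$-close to $N$ near the cycle, and the cycle persists.

If $k>2$, add for each remaining variable an equation of degree $d_i$ in that variable alone, with real simple roots. The Newton map becomes a product, and the old cycle, paired with a root of each new equation, is attracting.
\end{proof}

\section{Almost Everywhere Convergence}\label{sec:ae}

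The roots in Theorem \ref{thm:cycles} are in convex position. We now treat all remaining configurations of four real roots.

\begin{thm}\label{thm:ae}
Let $f$ be real-rooted of type $(2,2)$, and assume that one root lies inside the triangle spanned by the other three. Then Newton's method converges to a root from Lebesgue almost every point of $\R^2$.
\end{thm}

In particular, the basins of the roots are dense and there is no attracting cycle. We first bring $f$ into a complex normal form, in which every point has at most two preimages. We then write down a density, with poles on the root lines, which is strictly decreased by the transfer operator of $N$. This forces almost every orbit towards the root lines, where Proposition \ref{pro:lines} takes over. Only the diagonal points need a separate argument.

Let $c_4$ be the inner root. Each of the three root lines through $c_4$ meets the opposite side of the triangle. So there are three diagonal points, and each of them is an outer point of the root line joining it to $c_4$.

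\begin{pro}\label{pro:normal}
After an affine change of coordinates and a change of basis in $\mathcal P$, and with $\R^2$ identified with $\C$, the map $f$ takes the form
\[
F(z)=z^2+2\bar z+\kappa,\qquad\kappa\in\C .
\]
\end{pro}

\begin{proof}
Suppose that the quadratic part of some $q\in\mathcal P$ is positive semidefinite, possibly zero. Then $q$ is convex and vanishes at the vertices of the triangle and at an interior point. Hence it vanishes on the whole triangle, and $q=0$. Thus the quadratic parts of the non-zero members of $\mathcal P$ are all indefinite.

Their matrices therefore span a plane in the space of symmetric $2\times2$ matrices, say $\{A:\operatorname{tr}(AS)=0\}$ with $S$ symmetric. The matrix $S$ is definite. Otherwise $\eta^{T}S\eta=0$ for some $\eta\ne0$, and the plane would contain the semidefinite matrix $\eta\eta^T$. A linear change of coordinates turns $S$ into $\pm I$, and the quadratic parts are then spanned by $\Re z^2$ and $\Im z^2$.

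So we may take $F=z^2+\alpha z+\beta\bar z+\kappa$. A translation removes $\alpha$, and $\beta\ne0$ since there are four roots. Finally, replace $z$ by $\mu z$ and $F$ by $F/\mu^2$, where $\mu$ solves $\beta\bar\mu=2\mu^2$, $\mu\neq0$.
\end{proof}

In this form $DF(z)w=2(zw+\bar w)$ and $J=4(|z|^2-1)$. For $|z|\ne1$ we write $z'=N(z)$ and $y=z-z'$. Then \eqref{newton} and \eqref{taylor} read
\begin{equation}\label{step}
F(z)=2(zy+\bar y),\qquad F(z')=y^2 .
\end{equation}
In particular, the only possible preimages of $z'$ are the two points $z'\pm\sqrt{F(z')}$. Differentiating the second equation gives $z\,dz'+d\bar z'=y\,dz$, so
\begin{equation}\label{det}
\det DN(z)=\frac{|y|^2}{|z|^2-1}.
\end{equation}
Hence $N$ is a local diffeomorphism away from the unit circle and the roots. Preimages of null sets are therefore null, and almost every orbit is defined for all times.

We introduce the functions
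\[
E=F-z\bar F,\qquad \xi=\sqrt F\,E,\qquad \Delta=\Im(FE^2)=2\Re\xi\,\Im\xi ,
\]
where the sign of $\xi$ will play no role. The first equation in \eqref{step} gives
\begin{equation}\label{E}
E(z)=2(1-|z|^2)\,\bar y .
\end{equation}
Since $E(z)=-\bar z|z|^2+O(|z|^2)$ for large $z$, it follows that
\begin{equation}\label{infinity}
N(z)=z/2+O(1)\qquad\text{as }|z|\to\infty .
\end{equation}

\begin{pro}\label{pro:Delta}
The function $E$ vanishes at the diagonal points. The polynomial $\Delta$ is a non-zero constant multiple of the product of six affine functions defining the root lines. Moreover, for $|z|\ne1$,
\begin{equation}\label{key}
\Delta(z)=-8(1-|z|^2)^2\,\Im\big(yE(z')\big),\qquad yE(z')=\pm\xi(z').
\end{equation}
\end{pro}

\begin{proof}
Using $\Im(-2zF^2\bar F)=\Im(2\bar zF\bar F^2)$ and $z^2+2\bar z=F-\kappa$, we find
\[
\Delta=\Im\big(F^3+(z^2+2\bar z)F\bar F^2\big)=\Im\big(F^3-\kappa F\bar F^2\big).
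\]
So $\Delta=C\circ F$ for a non-zero real cubic form $C$ on $\C$. Since the range of $F$ has interior points, $\Delta$ is a non-zero polynomial of degree at most $6$.

Let $\delta=L\cap L'$ be a diagonal point, where $L$ passes through $c_4$. By Proposition \ref{pro:lines} we have $|\delta|=1$, and $y$ stays bounded as $z\to\delta$ along $L$. Hence $E(\delta)=0$ by \eqref{E}, and so $C(F(\delta))=0$. Some non-zero real linear combination of $\Re F$ and $\Im F$ vanishes on $L\cup L'$. Since $F(\delta)\neq0$, this means that $F(L\cup L')\subset\R F(\delta)$. Thus $\Delta$ vanishes on $L\cup L'$. It therefore vanishes on all six root lines, and the factorization follows by comparing degrees.

Finally, \eqref{step} and \eqref{E} give
\[
\Delta(z)=8(1-|z|^2)^2\,\Im\big(\bar y^3+z\bar y|y|^2\big),\qquad
yE(z')=y^3-z'\bar y|y|^2 .
\]
Since $\Im(z\bar y)=\Im(z'\bar y)$ and $y^2=F(z')$, this proves \eqref{key}.
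\end{proof}

Off the root lines we define the two positive continuous functions
\[
h=\frac{|E|}{|\Delta|},\qquad g=\frac1{2|F|^{1/2}\,|\Im\xi|}.
\]
They satisfy
\begin{equation}\label{gh}
\frac gh=\frac{|\Re\xi|}{|\xi|}<1 .
\end{equation}

\begin{pro}\label{pro:transient}
If $K\subset\C$ is a Borel set with $\int_Kg<\infty$, then almost every orbit visits $K$ only finitely often.
\end{pro}

\begin{proof}
Consider the transfer operator
\[
\LL\varphi(z')=\sum_{N(z)=z'}\frac{\varphi(z)}{|\det DN(z)|},
\]
which satisfies $\int(\psi\circ N)\,\varphi=\int\psi\,\LL\varphi$ for all measurable $\varphi,\psi\ge0$. By \eqref{det}, \eqref{E} and \eqref{key}, for almost every $z$,
\[
\frac{h(z)}{|\det DN(z)|}
=\frac{2\,\big|1-|z|^2\big|\,|y|}{8(1-|z|^2)^2\,|\Im\xi(z')|}\cdot\frac{\big|1-|z|^2\big|}{|y|^2}
=\frac1{4|y|\,|\Im\xi(z')|}=\frac{g(z')}2 .
\]
Every point has at most two preimages, so $\LL h\le g$ almost everywhere.

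The rest is the standard argument by which a strictly subinvariant function yields dissipativity (cf.\ \cite[Chapter 3]{Kr}). By \eqref{gh}, the function $\varphi=h-g$ is positive almost everywhere, and $\varphi+\LL h\le h$. Induction gives $\sum_{n\ge0}\LL^n\varphi\le h$. Applying $\LL$ once more, we get $\sum_{n\ge1}\LL^n\varphi\le g$. Therefore
\[
\int\varphi\cdot\sum_{n\ge1}\mathbf 1_K\circ N^n=\int_K\sum_{n\geq1}\LL^n\varphi\le\int_Kg<\infty ,
\]
so the number of visits to $K$ is finite almost everywhere.
\end{proof}

\begin{pro}\label{pro:diagonal}
Every diagonal point has a neighbourhood $O$ such that $\int_{O\setminus\Omega}g<\infty$.
\end{pro}

\begin{proof}
Let $\delta=L\cap L'$, where $L$ passes through $c_4$. Since $F(\delta)\ne0$, we can choose a real-analytic branch of $\xi$ near $\delta$, and $\xi(\delta)=0$. Exactly two root lines pass through $\delta$, so by Proposition \ref{pro:Delta} the Hessian of $\Delta=2\Re\xi\,\Im\xi$ at $\delta$ is non-degenerate. The differentials of $\Re\xi$ and $\Im\xi$ at $\delta$ are therefore independent. Thus $\xi$ is a local coordinate at $\delta$, and $L$, $L'$ are its two axes in some order.

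By Proposition \ref{pro:lines}, each point of $L$ near $\delta$ is the image of a point $z\in L$ which lies farther out and has $|z|\neq1$. As $\Delta(z)=0$, formula \eqref{key} shows that $\Im\xi=0$ on $L$ near $\delta$. So $L$ is the real axis.

By \eqref{E},
\[
N(z)=z-\frac{\overline{E(z)}}{2(1-|z|^2)} .
\]
Numerator and denominator are smooth and vanish at $\delta$. The line $L$ meets the unit circle in two distinct points, namely $\delta$ and the midpoint. Hence the denominator has non-zero derivative along $L$ at $\delta$. It follows that, as $\xi\to0$ with $\Im\xi/|\xi|\to0$, the point $N(z)$ is eventually defined and has the same limit as it has along $L$. By Proposition \ref{pro:lines}(2), this limit is a point of $L$ strictly between $\delta$ and $c_4$. By Proposition \ref{pro:lines}(3), it belongs to the open set $\Omega$.

Consequently there are $\varepsilon,\eta>0$ such that
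\[
\{0<|\xi|<\varepsilon,\ |\Im\xi|<\eta|\xi|\}\subset\Omega .
\]
On the remaining part of $O=\{|\xi|<\varepsilon\}$ we have $g\le\mathrm{const}/|\xi|$, which is integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ae}]
The complement of the root lines is a countable union of open discs on each of which $g$ is integrable. Apply Proposition \ref{pro:transient} to these discs and to the three sets $O\setminus\Omega$ of Proposition \ref{pro:diagonal}. An orbit which starts outside $\Omega$ never enters $\Omega$. So almost every $z\notin\Omega$ has an orbit $(z_n)$ which is defined for all times and has the following property:
\begin{equation}\label{omega}
\begin{gathered}
\text{every limit point of $(z_n)$ in $\C$ lies on a root line}\\
\text{and is not a diagonal point.}
\end{gathered}
\end{equation}
It remains to show that no $z\notin\Omega$ has this property.

Suppose that one does. By \eqref{infinity} its orbit does not tend to infinity, so $z_{n_i}\to w\in\C$ along a subsequence. The points $z_{n_i-1}=z_{n_i}\pm\sqrt{F(z_{n_i})}$ are bounded, and we may assume that they converge to some $\tilde w$. By \eqref{omega}, the point $\tilde w$ lies on a root line $L$ but not on the opposite line. By continuity, the pair $(\tilde w,w)$ satisfies \eqref{newton}. Proposition \ref{pro:lines}(2) now shows that $w$ is an outer point of $L$.

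Thus $w$ is not the midpoint of $L$, and by \eqref{omega} it is not a diagonal point. Hence $N$ is continuous at $w$, and $N(w)$ is again both a limit point of $(z_n)$ and an outer point of $L$. By induction all the points $N^j(w)$ are defined and are limit points of $(z_n)$. They converge to a root, which is therefore a limit point of $(z_n)$ as well. So $z\in\Omega$, a contradiction.
\end{proof}

\section{Appendix}

We return to the system \eqref{system} and the branch $B_{--}$ of Section \ref{sec:main}. The following limit is an analogue of the classical linearizing coordinate at a repelling fixed point, here for the expansion by the factor $2$ at infinity.

\begin{pro}\label{pro:appendix}
Let $0<b_*<1$, $u_*<-1/b_*$ and $x_*=(u_*,0)$. There is a neighbourhood $O$ of $(x_*,0,b_*)$ in $\C^4$ on which all the points $x_i=B_{--}^{\,i}(x)$ are holomorphic functions of $(x,a,b)$, real for real arguments, and on which $2^{-i}x_i$ converges uniformly to a holomorphic map $(U,V)$. At $(x_*,0,b_*)$ we have
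\[
U<0,\qquad V<0,\qquad\partial_vV>0 .
\]
\end{pro}

\begin{proof}
We begin at the base point $(x_*,0,b_*)$, where
\[
u_{i+1}=u_i-\sqrt{u_i^2-1},\qquad v_{i+1}=v_i-\sqrt{v_i^2-1-b_*u_i}.
\]
Since $u_i\le u_*$, we have $u_i^2>1$ and $-1-b_*u_i>0$. So all radicands are positive, and $v_i<0$ for $i\ge1$. Furthermore,
\[
2|u_i|-1\le|u_{i+1}|\le2|u_i|,\qquad 2|v_i|\le|v_{i+1}|\le2|v_i|+\sqrt{|u_i|}.
\]
Thus $2^{-i}|u_i|$ is non-increasing and bounded below by $|u_*|-1>0$. The sequence $2^{-i}|v_i|$ is non-decreasing, with increments $O(2^{-i/2})$. Hence $2^{-i}x_i$ converges to a point $X_*$ with two negative coordinates.

Next we let $(x,a,b)$ vary. In terms of $X=(X_1,X_2)=2^{-i}x_i$, the point $2^{-i-1}x_{i+1}$ is given by
\[
T_i(X)=\left(\frac{X_1}2\Bigg(1+\sqrt{1-\frac{4^{-i}+2^{-i}aX_2}{X_1^2}}\Bigg),\
\frac{X_2}2\Bigg(1+\sqrt{1-\frac{4^{-i}+2^{-i}bX_1}{X_2^2}}\Bigg)\right).
\]
Choose $\rho>0$ so small that neither coordinate vanishes on the complex ball $\|X-X_*\|\le\rho$. There are $C$ and $i_0$ such that, for $i\ge i_0$, for $X$ in this ball and for $|a|,|b|\le1$, the map $T_i$ is holomorphic and
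\begin{equation}\label{summable}
\|T_i(X)-X\|\le C2^{-i}.
\end{equation}
Increase $i_0$ so that $\sum_{i\ge i_0}C2^{-i}<\rho/2$ and so that $\|2^{-i_0}x_{i_0}-X_*\|<\rho/2$ at the base point. Then choose $O$ so small that $|a|,|b|<1$, the first $i_0$ steps are holomorphic, and the last inequality holds throughout $O$. By \eqref{summable} and induction, all later points $2^{-i}x_i$ stay in the ball, and they converge uniformly on $O$.

It remains to find the sign of $\partial_vV$. For $a=0$ the $u_i$ do not depend on $v$. Since derivatives converge too, at the base point we obtain
\[
\partial_vV=\prod_{i\ge0}\frac12\left(1+\frac{|v_i|}{\sqrt{v_i^2-1-b_*u_i}}\right).
\]
Every factor is at least $1/2$. The $i$th factor equals $1+O(2^{-i})$, because $|u_i|$ and $|v_i|$ are both of order $2^i$. Hence the product is positive.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba}
{\it Barna, B.} \"Uber die Divergenzpunkte des Newtonschen Verfahrens zur Bestimmung von Wurzeln algebraischer Gleichungen, I--IV. {\it Publ. Math. Debrecen} {\bf 3} (1953), 109--118; {\bf 4} (1956), 384--397; {\bf 8} (1961), 193--207; {\bf 14} (1967), 91--97.

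\bibitem{CGS}
{\it Curry, J.H., Garnett, L. and Sullivan, D.} On the iteration of a rational function: computer experiments with Newton's method. {\it Comm. Math. Phys.} {\bf 91} (1983), 267--277.

\bibitem{DL1}
{\it De Leo, R.} ``Simple dynamics'' conjectures for some real Newton maps on the plane. arXiv:1812.00270.

\bibitem{DL2}
{\it De Leo, R.} Julia sets of Newton maps of real quadratic polynomial maps on the plane. arXiv:1812.11595.

\bibitem{HP}
{\it Hubbard, J.H. and Papadopol, P.} Newton's method applied to two quadratic equations in $\C^2$ viewed as a global dynamical system. {\it Mem. Amer. Math. Soc.} {\bf 191} (2008), no.~891. (Statement numbers as cited in \cite{Ro}.)

\bibitem{HM}
{\it Hurley, M. and Martin, C.} Newton's algorithm and chaotic dynamical systems. {\it SIAM J. Math. Anal.} {\bf 15} (1984), 238--252.

\bibitem{Kr}
{\it Krengel, U.} Ergodic Theorems. {\it de Gruyter}, 1985.

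\bibitem{Ne}
{\it Newhouse, S.E.} Diffeomorphisms with infinitely many sinks. {\it Topology} {\bf 13} (1974), 9--18.

\bibitem{PPS}
{\it Peitgen, H.-O., Pr\"ufer, M. and Schmitt, K.} Global aspects of the continuous and discrete Newton method: a case study. {\it Acta Appl. Math.} {\bf 13} (1988), 123--202.

\bibitem{Ro}
{\it Roeder, R.K.W.} A degenerate Newton's map in two complex variables: linking with currents. {\it J. Geom. Anal.} {\bf 17} (2007), 107--146.

\bibitem{SU}
{\it Saari, D.G. and Urenko, J.B.} Newton's method, circle maps, and chaotic motion. {\it Amer. Math. Monthly} {\bf 91} (1984), 3--17.

\bibitem{Wo}
{\it Wong, S.} Newton's method and symbolic dynamics. {\it Proc. Amer. Math. Soc.} {\bf 91} (1984), 245--253.

\end{thebibliography}
\end{document}
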